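\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zq}{\mathbf{Z}[[q^{1/2}]]}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\oeta}{\overline{\eta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{$\eta$-invariant, Adams operations and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhang proved that on a closed spin manifold of dimension $4m-1$, the
reduced $\eta$-invariant of the Dirac operator twisted by the Witten bundle
differs from a meromorphic modular form of weight $2m$ by an integral
$q$-series. We give a short proof which does not need the boundary theorem of
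Hopkins. Each Adams operation yields a congruence for the $\eta$-invariant, and
the theorem is a weighted sum of these congruences. With real bundles, the same
argument proves the refinement that Han and Zhang conjectured in dimension
$8n+3$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a Riemannian manifold $M$, put
$\widetilde{T_\CC M}=T_\CC M-\CC^{\dim M}$. The Witten bundle \cite{W} is the
series of virtual bundles
\begin{equation}\label{witten}
\Theta_q(TM)=\bigotimes_{u=1}^\infty S_{q^u}(\widetilde{T_\CC M})\otimes
\bigotimes_{v=1}^\infty\Lambda_{-q^{v-1/2}}(\widetilde{T_\CC M}),
\end{equation}
where $q^{1/2}=e^{\pi\sqrt{-1}\tau}$ and $\mathrm{Im}\,\tau>0$. Bundles over
manifolds will carry Hermitian metrics and connections, induced by the
Levi-Civita connection in the case of \eqref{witten}. The symbols $\widehat A$
and $\ch$ denote Chern--Weil forms.

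Given a bundle $V$ over a closed odd dimensional spin manifold $X$, let $D_X^V$
be the twisted Dirac operator and
$$\oeta(D_X^V)=\tfrac12\left(\eta(D_X^V)+\dim\ker D_X^V\right)$$
its reduced $\eta$-invariant. This is additive in $V$, so it extends
coefficientwise to series of virtual bundles. If $Y$ is a compact even
dimensional spin manifold, $V$ is a bundle over $Y$, and all data are products
near $\partial Y$, then the Atiyah--Patodi--Singer theorem \cite[(4.3)]{APS}
gives
\begin{equation}\label{aps}
\int_Y\widehat A(TY)\,\ch(V)-\oeta(D_{\partial Y}^V)
=\mathrm{Ind}_{\rm APS}(D_{Y,+}^V)\in\ZZ .
\end{equation}

When $\dim Y=4m$ and $V=\Theta_q(TY)$, the integral is a modular form of weight
$2m$ over the group $\Gamma^0(2)$ of matrices in $SL_2(\ZZ)$ with even upper
right entry. Hence $\oeta(D_X^{\Theta_q(TX)})$ is modular modulo $\Zq$ whenever
$X$ is a spin boundary of dimension $4m-1$. In general only a multiple of $X$
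bounds, and the same reasoning introduces a denominator. Han and Zhang showed
how to remove it.

\begin{theorem}[{\cite[Theorem 1.1]{HZ}}]\label{main}
For every closed spin Riemannian manifold $X$ of dimension $4m-1$, the series
$\oeta(D_X^{\Theta_q(TX)})$ is congruent modulo $\Zq$ to a meromorphic modular
form of weight $2m$ over $\Gamma^0(2)$.
\end{theorem}

We know of two earlier proofs. The one in \cite{HZ} rests on a theorem of
Hopkins \cite[Section 8]{K}, itself a consequence of Snaith's theorem, by which
$X\times(\CC P^1)^s$ bounds together with the product of the Hopf line bundles.
It also uses the generalized Witten bundle of \cite{HZ2}, whose modularity comes
from the transformation laws of the theta functions. The other proof is due to
Bunke \cite[Theorem 13.9]{B2}. It combines his secondary index theorem for the
universal $\eta$-invariant \cite[Theorem 3.6]{B1} with a homotopy theoretic
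vanishing result \cite[Lemma 13.1]{B2}. Bunke shows in addition that the modular
form can be taken holomorphic, a refinement which we do not reprove.

The proof in this note uses none of those results. Its topological input is Bott
periodicity, the Thom isomorphism and the Pontryagin--Thom construction. These
show that for large $s$ the manifold $X\times S^{4s}$ bounds together with the
Bott bundle. Applying \eqref{aps} to the $k$-th Adams operation on the extended
bundle, we get
$$k^{2s}\,\oeta\left(D_X^{\Theta_q(TX)}\right)\equiv\sum_{j=0}^{m+s}k^{2j}F_j
\pmod{\Zq}\qquad(k=1,2,\dots),$$
where $F_j$ is modular of weight $2(m+s-j)$ and independent of $k$. A weighted
sum over $k$ turns each $k^{2j}$ into an Eisenstein series of weight $2j+4$. All
terms on the right then have the same weight, and the theorem follows.

The plan of multiplying $X$ by an auxiliary manifold, applying \eqref{aps} and
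dividing by a modular form is that of \cite{HZ}. The saving comes from allowing
a bundle of arbitrary rank on the bounding manifold, since the reduction to a
line bundle is what calls for Snaith's theorem. Taking the product with a sphere
and its Bott bundle is a case of the vector bundle modification of Baum and
Douglas \cite{BD}. The use of Adams operations to constrain secondary invariants
goes back to \cite{Ad}. Summing congruences between powers of integers to get
congruences between Eisenstein series is familiar from the Eisenstein measure
\cite{Ka} and its use in topology \cite{AHR}.

Section 2 collects the formulas we need on Adams operations and Eisenstein
series, and Section 3 proves Theorem \ref{main}. Section 4, which is not needed
for that proof, establishes \cite[Conjecture 4.1]{HZ}.

\section{Adams Operations and Modular Forms}

Everything in this section is classical. For a bundle $V$, let $\ch_j(V)$ be the
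component of $\ch(V)$ of degree $2j$. The Adams operation $\psi^kV$ is the
virtual bundle obtained by evaluating the $k$-th Newton polynomial on
$\Lambda^1V,\dots,\Lambda^kV$, with their induced connections. It is associated
to the virtual representation with character $g\mapsto\mathrm{tr}(g^k)$.
Therefore, as differential forms,
\begin{equation}\label{adams}
\ch(\psi^kV)=\sum_{j\ge0}k^j\,\ch_j(V).
\end{equation}

For even $w\ge2$, with $B_w$ the Bernoulli number, set
\begin{equation}\label{eis}
\begin{split}
G_w(\tau)&=-\frac{B_w}{2w}+\sum_{k\ge1}k^{w-1}\frac{q^k}{1-q^k},\\
g_w(\tau)&=G_w(\tau/2)-G_w(\tau)=\sum_{k\ge1}k^{w-1}\frac{q^{k/2}}{1-q^k}.
\end{split}
\end{equation}
For $w\ge4$ the Eisenstein series $G_w$ is a modular form of weight $w$ over
$SL_2(\ZZ)$, so $G_w(\tau/2)$ and $g_w(\tau)$ are modular forms of weight $w$
over $\Gamma^0(2)$. For $w=2$, the combination $2G_2(\tau)-G_2(\tau/2)$ is the
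usual Eisenstein series of weight $2$ over $\Gamma^0(2)$. Note that
$q^{-1/2}g_w$ has integer coefficients and constant term $1$, so it is a unit of
$\Zq$.

\begin{lemma}[cf. \cite{Za}]\label{phi}
On any Riemannian manifold $M$,
$$\widehat A(TM)\,\ch(\Theta_q(TM))
=\exp\Big(\sum_{j\ge1}\big(2G_{2j}(\tau)-G_{2j}(\tau/2)\big)\,
\ch_{2j}(T_\CC M)\Big).$$
Hence this form has components only in degrees divisible by $4$, and its
component $\Phi_j(M)$ of degree $4j$ is a modular form of weight $2j$ over
$\Gamma^0(2)$ with values in $\Omega^{4j}(M)$.
\end{lemma}

\begin{proof}
We have
$$\log\ch(S_tV)=-\log\ch(\Lambda_{-t}V)=\sum_{k\ge1}\frac{t^k}{k}\,\ch(\psi^kV),$$
and $\ch_j(\widetilde{T_\CC M})=0$ when $j$ is zero or odd. So \eqref{witten}
and \eqref{adams} give
$$\log\ch(\Theta_q(TM))=\sum_{j\ge1}\ch_{2j}(T_\CC M)
\sum_{k\ge1}k^{2j-1}\,\frac{q^k-q^{k/2}}{1-q^k}.$$
Now add
$\log\widehat A(TM)=-\sum_{j\ge1}\frac{B_{2j}}{4j}\,\ch_{2j}(T_\CC M)$ and
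compare with \eqref{eis}.
\end{proof}

\section{Proof of the Main Theorem}

Let $K_*$ be complex $K$-homology, graded modulo $2$. For a pointed CW complex
$Z$ it is given by
\begin{equation}\label{khom}
\widetilde K_i(Z)=\varinjlim_l\,\pi_{i+2l}(Z\wedge BU),
\end{equation}
the limit being taken along the Bott map $BU\wedge S^2\to BU$. We refer to
\cite{Sw} for this and for the Pontryagin--Thom construction, and to \cite{ABS}
for the Thom class of a spin vector bundle. The next fact is well known (cf.
\cite{AS}); we include a direct proof.

\begin{lemma}\label{odd}
$K_1(B\Spin(r))=0$ for all $r\ge3$.
\end{lemma}

\begin{proof}
The space $B\Spin(3)$ is the infinite quaternionic projective space, which has
only even dimensional cells. For $r>3$, the sphere bundle of the universal
vector bundle over $B\Spin(r)$ is $B\Spin(r-1)$. The Thom isomorphism thus gives
the exact Gysin sequence
$$K_1(B\Spin(r-1))\longrightarrow K_1(B\Spin(r))
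\xrightarrow{\ e\,\cap\ }K_{1-r}(B\Spin(r)),$$
where $e$ is the $K$-theory Euler class. By induction, $e\,\cap$ is injective.

The Thom class is constructed $\Spin(r)$-equivariantly, so $e$ comes from
$K^r_{\Spin(r)}(\pt)$. For odd $r$ this group is zero, and we are done. For even
$r$, the class $e$ is the difference of the two half-spinor bundles. It has rank
zero, and so is nilpotent on each finite subcomplex. Every
$x\in K_1(B\Spin(r))$ comes from a finite subcomplex, hence $e^N\cap x=0$ for
some $N$. Injectivity gives $x=0$.
\end{proof}

\begin{lemma}\label{bound}
Let $X$ be a closed spin manifold of odd dimension $d$. For all large $l$ there
exist a complex vector bundle $E$ over $S^{2l}$ with $\int_{S^{2l}}\ch(E)=1$, a
compact spin manifold $Y$ with $\partial Y=X\times S^{2l}$, and a complex vector
bundle $W$ over $Y$ whose restriction to $\partial Y$ is the pull-back of $E$.
\end{lemma}

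\begin{proof}
Let $\alpha:S^{d+r}\to M\Spin(r)$ be a Pontryagin--Thom map of $X$, with
$r\ge3$. Let $\beta_l:S^{2l}\to BU$ represent the $l$-th power of the Bott
class, whose Chern character has integral $1$. In \eqref{khom}, the maps
$$\alpha\wedge\beta_l:S^{d+r+2l}\longrightarrow M\Spin(r)\wedge BU$$
all represent the same element of
$\widetilde K_{d+r}(M\Spin(r))\cong K_d(B\Spin(r))$. This group is zero by Lemma
\ref{odd}, so $\alpha\wedge\beta_l$ is null-homotopic for large $l$.

The class of $\alpha\wedge\beta_l$ in $\Omega^{\Spin}_{d+2l}(BU)$ is
$$[X\times S^{2l},\beta_l\circ\mathrm{pr}_2]-[X\times S^{2l},\mathrm{const}],$$
and the second term vanishes because $S^{2l}$ bounds a disc. Thus
$\beta_l\circ\mathrm{pr}_2$ extends over a compact spin manifold $Y$ with
boundary $X\times S^{2l}$. The extension takes values in some $BU(N)$, and we
let $E$ and $W$ be the pull-backs of the universal bundle.
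\end{proof}

We also recall the product formula. Let $S$ be a closed even dimensional spin
manifold, and let $V$ and $U$ be bundles over $X$ and $S$. Then
\begin{equation}\label{product}
\oeta(D_{X\times S}^{V\boxtimes U})
=\oeta(D_X^V)\,\mathrm{Ind}(D_{S,+}^U)+\dim\ker D_X^V\cdot\dim\ker D_{S,-}^U.
\end{equation}
Indeed, the operator on the product is $D_X^V\otimes\sigma+1\otimes D_S^U$,
where $\sigma$ is the grading of the spinors on $S$. It anticommutes with
$1\otimes\sigma D_S^U$. On sections orthogonal to $\ker D_S^U$ along $S$, its
spectrum is therefore symmetric, and it does not contain $0$. On sections with
values in $\ker D_{S,\pm}^U$ it acts as $\pm D_X^V$. Since
$\oeta(-D)=\dim\ker D-\oeta(D)$, we get \eqref{product}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $E$, $Y$, $W$ as in Lemma \ref{bound} with $l=2s$ even and positive. Write
$S=S^{4s}$ and $\oeta_X=\oeta(D_X^{\Theta_q(TX)})$. Give $S$ the round metric
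and $E$ a Hermitian metric and connection. Extend the product data on
$X\times S$ to $Y$ and $W$, as products near the boundary.

Fix an integer $k\ge1$. The restriction of $\Theta_q(TY)\otimes\psi^kW$ to
$\partial Y$, with its connection, is
$$\Theta_q(TX)\boxtimes\big(\Theta_q(TS)\otimes\psi^kE\big).$$
The Pontryagin classes of $S$ vanish, so the index theorem and \eqref{adams}
give
$$\mathrm{Ind}\left(D_{S,+}^{\Theta_q(TS)\otimes\psi^kE}\right)
=\int_S\ch(\psi^kE)=k^{2s}.$$
By \eqref{product}, \eqref{aps} and \eqref{adams}, we have modulo $\Zq$
\begin{equation}\label{cong}
k^{2s}\,\oeta_X\equiv\int_Y\widehat A(TY)\,\ch(\Theta_q(TY))\,\ch(\psi^kW)
=\sum_{j=0}^{m+s}k^{2j}F_j,
\end{equation}
where
$$F_j=\int_Y\Phi_{m+s-j}(Y)\,\ch_{2j}(W).$$
The forms $\ch_i(W)$ with $i$ odd do not contribute, because $\dim Y=4(m+s)$. By
Lemma \ref{phi}, $F_j$ is a modular form of weight $2(m+s-j)$ over
$\Gamma^0(2)$. It does not depend on $k$.

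Multiply \eqref{cong} by $k^3q^{k/2}/(1-q^k)\in q^{k/2}\Zq$ and sum over
$k\ge1$. Each power of $q^{1/2}$ receives only finitely many contributions, and
\eqref{eis} gives
\begin{equation}\label{sum}
g_{2s+4}\,\oeta_X-F\in q^{1/2}\Zq,\qquad
F=\sum_{j=0}^{m+s}g_{2j+4}\,F_j .
\end{equation}
Every term of $F$ is a modular form of weight $2m+2s+4$ over $\Gamma^0(2)$. As
$q^{-1/2}g_{2s+4}$ is a unit of $\Zq$, we conclude that
$$\oeta_X-\frac{F}{g_{2s+4}}\in\Zq .$$
The quotient $F/g_{2s+4}$ is a meromorphic modular form of weight $2m$ over
$\Gamma^0(2)$, as required.
\end{proof}

\begin{remark}
The form obtained is a quotient of two holomorphic modular forms. It is
holomorphic at $q=0$, because $F$ has no constant term. Its poles lie among the
zeros of the Eisenstein series $g_{2s+4}$.
\end{remark}

\section{The case of dimension $8n+3$}

Adams operations preserve real bundles, so the argument also gives the following
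statement. It is \cite[Conjecture 4.1]{HZ}, of which we know no earlier proof.

\begin{theorem}\label{real}
For every closed spin Riemannian manifold $X$ of dimension $8n+3$, the series
$\oeta(D_X^{\Theta_q(TX)})$ is congruent modulo $2\Zq$ to a meromorphic modular
form of weight $4n+2$ over $\Gamma^0(2)$.
\end{theorem}

We need the real analogue of Lemma \ref{odd}, and for it two standard facts. Let
$h$ be the generator of $KO^{-1}(\pt)$. First, for any space $B$ the Bott
sequence
$$KO_{i-1}(B)\xrightarrow{\ h\ }KO_i(B)\longrightarrow K_i(B)$$
is exact (cf. \cite[Section 3]{At}). Second, for a compact Lie group $G$, the
graded $KO^*(\pt)$-module $KO_G^*(\pt)$ is a direct sum of copies of
$KO^*(\pt)$, $K^*(\pt)$ and $KO^{*+4}(\pt)$ \cite[Section 8]{AS}. In particular,
$KO_G^r(\pt)$ is zero for $r\equiv1\pmod4$ and consists of multiples of $h$ for
$r\equiv3\pmod4$.

\begin{lemma}\label{ko}
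$KO_i(B\Spin(r))=0$ for all $r\ge3$ and $i\equiv3\pmod4$.
\end{lemma}

\begin{proof}
Let $A_r$ be the direct sum of these groups over $i\equiv3\pmod4$. The cells of
$B\Spin(3)$ have dimensions divisible by $4$, and $KO_i(\pt)=0$ for such $i$, so
$A_3=0$. For $r>3$, induction and the Gysin sequence show that the cap product
with the Euler class $e\in KO^r_{\Spin(r)}(\pt)$ is injective on $A_r$.

If $r\equiv1,2\pmod4$, then $he=0$ by the second fact. By the first fact and
Lemma \ref{odd}, every element of $A_r$ is a multiple of $h$. So $e$ annihilates
$A_r$, and $A_r=0$.

If $r\equiv0,3\pmod4$, then $e=a$ or $e=ha$ with $a$ of degree divisible by $4$.
Since $e$ restricts to zero at a point of $B\Spin(r)$, we may subtract from $a$
its restriction to that point. Then $a$ is nilpotent on each finite subcomplex,
while $a\,\cap$ maps $A_r$ injectively to itself. Again $A_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
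Repeat the proof of Lemma \ref{bound} with $BO$ in place of $BU$, using Lemma
\ref{ko} and the powers of the Bott class in $\widetilde{KO}(S^8)$. This class
complexifies to the Bott class in $\widetilde K(S^8)$. Hence in the proof of
Theorem \ref{main} we may take $s$ even, and take $E$ and $W$ to be
complexifications of Euclidean bundles with Euclidean connections. The
coefficients of all the twisting bundles are then real virtual bundles.

In dimensions congruent to $3$ or $4$ modulo $8$, a Dirac operator twisted by a
real bundle is quaternionic linear. In the latter case so is its
Atiyah--Patodi--Singer boundary condition. As $\dim X\equiv3$ and
$\dim Y\equiv4\pmod 8$, the last term of \eqref{product} and the index in
\eqref{aps} are even. Thus \eqref{cong} holds modulo $2\Zq$, and the difference
in \eqref{sum} lies in $2q^{1/2}\Zq$. Division by $g_{2s+4}$ finishes the proof.
\end{proof}

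\begin{remark}
Let $Y$ be a spin $\ZZ/k$-manifold of dimension $4m$, with boundary $k$ copies
of $X$. By \eqref{aps}, its index twisted by the Witten bundle is
$\int_Y\Phi_m(Y)-k\,\oeta_X$. As observed in \cite{HZ}, Theorem \ref{main}
therefore represents this index modulo $k$ by a meromorphic modular form of
weight $2m$. When $m$ is odd, Theorem \ref{real} does the same modulo $2k$,
which is \cite[Conjecture 4.2]{HZ}.
\end{remark}

\end{document}
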